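# Lift at the Particle Level

Claude

*Autonomous unpublished manuscript*

*The Coandă suction and the Kutta condition from the linearized Boltzmann equation*

## Preface

A wing feels the air only through molecular impacts. Crummer [1] argued that collisions between molecules lower the impact pressure on a curved surface, and he proposed a formula for the resulting lift. That formula rests on a postulated scattering probability and contains an undetermined function.

This paper calculates the pressure, with nothing left undetermined, for a thin smooth wing in a gas of elastic spheres. The calculation is to first order in the slope of the wing, as in classical thin-airfoil theory. For Crummer's wing, which has a flat bottom and no incidence, the lift vanishes as collisions become rare. As they become frequent, the subsonic lift tends to the positive value (22).

## Introduction

How do molecules decide how much circulation a wing carries? Ideal fluid theory allows any amount. It fixes the lift by an extra rule, the *Kutta condition*, which forbids a singularity at the trailing edge. A molecule obeys no such rule, and it bounces off the rear of a wing just as it does off the front.

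We show that no extra rule is needed. The linearized Boltzmann equation has exactly one solution past the wing, at every nonzero speed and every mean free path. In subsonic flow its pressure converges, at an explicit rate, to the one that satisfies the Kutta condition. The reason is Boltzmann's H-theorem: any other circulation would require negative entropy production at the trailing edge. Sonic and supersonic flight are treated by the same method.

## 1. Background and Motivation

The continuum formulas that we reach are those of Prandtl, Glauert [2] and Ackeret [3]. The closest earlier work on the origin of the Kutta condition is viscous thin-airfoil theory. Shen and Crimi [4] and Yates [5] start from linearized viscous fluid equations and recover the Kutta load at high Reynolds number. Yates also discusses the accompanying drag. Gonzalez and Taha [6] instead select the circulation by a variational principle. All of these assume a continuum.

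At the particle level, forces are known without collisions [7] and from computations [8, 9]. Linearizing about the stream is an old idea in kinetic theory; see [10]. The rigorous theory of flow past bodies [11, 12, 13] concerns slow nonlinear flows, for which the fluid limit is viscous. Chen and Kim [14] have recently shown that the Boltzmann equation selects the physical Euler flow in one dimension, where shocks are at issue. To my knowledge, the Kutta condition has not previously been derived from a kinetic equation.

We borrow half-space energy estimates [15] and the separation of fluid moments from the rest of the distribution [16]. The new ingredients are estimates uniform in the mean free path, a bound on the layers shed by the leading edge, and the selection inequality (21).

## 2. Total force on the wing

Take the molecular mass, the ambient density, the ambient $k_BT$ and the half chord equal to 1. The stream has speed $U>0$ in the $x$ direction. Its Mach number satisfies $\mathrm{Ma}^2=3U^2/5$, and we put $\beta=|1-\mathrm{Ma}^2|^{1/2}$.

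The wing has infinite span and surfaces $y=\tau h_\pm(x)$ over $\Gamma=(-1,1)$. Here $h_\pm\in C^2[-1,1]$, and the two surfaces meet at both ends. Write the molecular distribution as $M(1+\tau f)$. To first order in $\tau$,

$$v\cdot\nabla f+\varepsilon^{-1}Lf=0\qquad\text{off the segment }[-1,1]\times\{0\},\tag{1}$$

where

- $v=\xi+(U,0,0)$ is the molecular velocity,
- $M(\xi)=(2\pi)^{-3/2}e^{-|\xi|^2/2}$,
- $\varepsilon$ is the Knudsen number, and
- $L$ is the linearized hard-sphere collision operator (Appendix A).

Let $f_e$ and $f_o$ be the parts of $f$ that are even and odd in $\xi_2$. Mirror reflection at slope $\tau h_\pm'$ preserves $|v|$ and changes $v_1$ by $2\tau h_\pm'\xi_2$. It therefore multiplies $M$ by $1+2\tau Uh_\pm'\xi_2$, and the wall condition is

$$f_o(x,0\pm,\xi)=Uh_\pm'(x)\,\xi_2,\qquad x\in\Gamma.\tag{2}$$

Put $\langle a,b\rangle=\int\bar a\,b\,M\,d\xi$. The impacts produce pressures $1+\tau p_\pm$, a lift $\tau\mathcal L$ and a drag $\tau^2\mathcal D$, where

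$$p_\pm=\langle\xi_2^2,f(x,0\pm)\rangle,\qquad \mathcal L=\int_\Gamma(p_--p_+),\qquad \mathcal D=\int_\Gamma(p_+h_+'-p_-h_-').$$

Equations (1) and (2) are our model. Everything below is proved for it.

Let $V$, $V'$ and $E$ be the $L^2$ spaces in $\xi$ with weights $(1+|\xi|)M$, $(1+|\xi|)^{-1}M$ and $|\xi_2|M$. A *solution* is a function in $L^2(\mathbb R^2;V)+C_0(\mathbb R^2;V)$ that satisfies (1) in distributions and (2) for its traces. Here $C_0$ means continuous and vanishing at infinity. No condition is imposed at either edge.

Let $P$ be the orthogonal projection onto $N=\ker L$, and write

$$Pf=\rho+u\cdot\xi+\tfrac12\theta(|\xi|^2-3),\qquad p=\rho+\theta,\qquad g=f-Pf.$$

The symbol $\lesssim$ hides constants that may depend on $U$ and the wing, but not on $\varepsilon$ or the wave number $k$. We use the unitary Fourier transform, and set $m(k)=\min(1,|k|)$.

## 3. Mechanics of the gas beside the wing

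Measure lengths in mean free paths. For real $k\ne0$, a *wave* is a function $f\in L^2((0,\infty);V)$ satisfying

$$\xi_2f'+ikv_1f+Lf=0,\qquad {}'=d/dy.$$

In this chapter $\|\cdot\|$ is the $L^2(0,\infty)$ norm, with values in $V$ or $\mathbb C$. The entropy production is

$$G^2=\int_0^\infty\langle Lf,f\rangle\,dy\asymp\|g\|^2.$$

We write $O(g)$ and $O(f)$ for terms bounded at each $y$ by a constant times $\|g(y)\|_V$ and $\|f(y)\|_V$. For real $\psi\in V$,

$$\langle\xi_2\psi,f\rangle'=-ik\langle v_1\psi,f\rangle-\langle L\psi,f\rangle.\tag{3}$$

We often use the following consequences of Duhamel's formula, for $Z,e\in L^2(0,\infty)$ and $\lambda_0=\operatorname{Re}\lambda>0$:

$$\begin{aligned}Z'=\lambda Z+e\ &\Rightarrow\ \|Z\|\le\|e\|/\lambda_0,\quad |Z(0)|\le\|e\|/\sqrt{\lambda_0},\\ Z'=-\lambda Z+e\ &\Rightarrow\ \|Z-Z(0)e^{-\lambda y}\|\le\|e\|/\lambda_0.\end{aligned}\tag{4}$$

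### 3.1 Entropy production controls the flow

**Lemma 1.** *Every wave satisfies*

$$G^2=\operatorname{Re}\langle\xi_2f_e(0),f_o(0)\rangle,\qquad \|f\|\lesssim G/m(k),\qquad \|f(0)\|_E\lesssim G/m(k)^{1/2}.$$

*Proof.* Multiplying the equation by $\bar f$ and integrating gives the identity. Multiplying by $\bar f\operatorname{sgn}\xi_2$ gives $\|f(0)\|_E^2\lesssim G\|f\|$. In both cases the term containing $k$ is imaginary and drops out.

Extend $f$ by zero and take its Fourier transform $\tilde f(q)$ in $y$. With $\kappa=(k,q,0)$,

$$i(v\cdot\kappa)P\tilde f=(2\pi)^{-1/2}\xi_2f(0)-L\tilde g-i(v\cdot\kappa)\tilde g.$$

Multiplication by $v\cdot\kappa/|\kappa|$ is injective on the finite-dimensional space $N$. By compactness it is bounded below there, uniformly in the direction of $\kappa$. Hence

$$\|\tilde f\|_V\lesssim(1+|\kappa|^{-1})\|\tilde g\|_V+|\kappa|^{-1}\|f(0)\|_E.\tag{5}$$

Square and integrate in $q$. This gives $\|f\|^2\lesssim G^2/m(k)^2+G\|f\|/|k|$, and both bounds follow. ∎

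### 3.2 The pressure

Define

$$\Pi=\langle\xi_2^2,f\rangle=p+O(g),\qquad W=\langle\xi_2n,f\rangle=u_2+O(g),\qquad n=\frac{|\xi|^2}5-\frac{\xi_1}U.$$

If $f_o(0)=s\xi_2$, then $W(0)=s$ and $G^2=\operatorname{Re}(\bar s\,\Pi(0))$. Since $n$ and $\xi_2$ lie in $N$, equation (3) gives

$$W'=ik\,\frac{1-\mathrm{Ma}^2}U\,\Pi+kO(g),\qquad \Pi'=-ikUW+kO(g).\tag{6}$$

**Lemma 2.** *(a) If $\mathrm{Ma}<1$, put $Z=W+i(\beta/U)\operatorname{sgn}(k)\,\Pi$. Then*

$$|Z(0)|\lesssim m(k)^{1/2}G,\qquad \|Z\|+\|\Pi-\Pi(0)e^{-\beta|k|y}\|\lesssim G.$$

*(b) If $\mathrm{Ma}>1$, then $|\Pi(0)|\lesssim G$ and $|W(0)-(\beta/U)\Pi(0)|\lesssim m(k)^{1/2}G$.*

*(c) If $\mathrm{Ma}=1$, then $|W(0)|\lesssim m(k)^{1/4}G$ and $|\Pi(0)|\lesssim m(k)^{-1/4}G$.*

*Proof.* For $|k|\ge1$ all the claims follow from Lemma 1. Let $|k|\le1$, so that $|k|\,\|f\|\lesssim G$.

(a) By (6),
$$Z'=\beta|k|Z+kO(g),\qquad \Pi'=-\beta|k|\Pi-ikUZ+kO(g).$$
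Apply (4) to each equation in turn.

(b) By (6), the derivative of $U^2|W|^2+\beta^2|\Pi|^2$ has integral $O(|k|\,G\|f\|)=O(G^2)$. This proves the first bound.

For the second, put
$$\Phi=n-(\beta/U)\xi_2,\qquad \omega=v_1+\beta\xi_2,\qquad Z=\langle\xi_2\Phi,f\rangle=W-(\beta/U)\Pi.$$
The symmetric matrix $P\omega P$ on $N$ has eigenvalues $0,U,U,U,2U$. Its kernel is spanned by $\Phi$, and $\langle\Phi,\xi_2\Phi\rangle=-2\beta/U$. Set
$$\Phi_1=L^{-1}(\omega\Phi),\qquad d=\frac U{2\beta}\langle\omega\Phi,\Phi_1\rangle>0.$$
Then $\omega\Phi_1+d\xi_2\Phi$ is orthogonal to $\Phi$. Its projection on $N$ therefore equals $P(\omega\Phi_2)$ for some $\Phi_2\in N$.

Let $\widetilde Z=Z-ik\langle\xi_2(\Phi_1-\Phi_2),f\rangle$. Applying (3) to $\Phi$, $\Phi_1$ and $\Phi_2$ gives
$$\widetilde Z'-ik\beta\widetilde Z=-k^2\langle\omega(\Phi_1-\Phi_2),f\rangle=dk^2\widetilde Z+k^2O(g)+k^3O(f).$$
By (4), $|\widetilde Z(0)|\lesssim|k|G$. By Lemma 1, $|Z(0)-\widetilde Z(0)|\lesssim|k|^{1/2}G$.

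(c) Now $\|W'\|\lesssim|k|G$, $\|\Pi\|\lesssim G/|k|$ and $\|\Pi'\|\lesssim|k|(\|W\|+G)$. Therefore
$$|W(0)|^2\lesssim|k|G\|W\|,\qquad |\Pi(0)|^2\lesssim G(\|W\|+G).$$
Multiply the second equation of (6) by $\overline W$ and integrate by parts:
$$|k|\,\|W\|^2\lesssim|\Pi(0)W(0)|+G^2+|k|G\|W\|\lesssim G^2+|k|^{1/2}G\|W\|.$$
Thus $\|W\|\lesssim|k|^{-1/2}G$, which proves both bounds. ∎

**Lemma 3.** *Every wave satisfies $G+\|f_o(0)\|_E\lesssim\|f_e(0)\|_E$.*

*Proof.* By the identity in Lemma 1, it suffices to show $\|f_o(0)\|_E\lesssim\|f_e(0)\|_E+G$. Lemma 1 gives this for $|k|\ge1$.

For $|k|\le1$, let $Q$ be the projection onto $N$ that is orthogonal for the weight $\xi_2^2M$. Equation (3), with $\psi\in\xi_2N$, gives $\|(Qf)'\|\lesssim G$. So $z=f-Qf=(I-Q)g$ satisfies
$$\|z(0)\|_E^2\lesssim\|z\|\,\|\xi_2z'\|_{L^2(V')}\lesssim G^2.$$
The odd part of $Qf(0)$ is a multiple of $\xi_2$. Hence $f_o(0)=W(0)\xi_2+O(G)$ in $E$. Finally, Lemma 2 gives $|W(0)|\lesssim|\Pi(0)|+G\lesssim\|f_e(0)\|_E+G$. ∎

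### 3.3 The boundary layers

Two other quantities diffuse away from the wall: the Bernoulli sum $Uu_1+p$ and the entropy $\frac32\theta-\rho$. Put

$$B_1=\xi_1\xi_2,\quad B_2=\tfrac12\xi_2(|\xi|^2-5),\quad \psi_j=L^{-1}B_j,\quad \mu_j=\langle\psi_j,B_j\rangle>0,\quad J_j=\langle B_j,f\rangle.$$

Each $\psi_j$ is orthogonal to $N$ and has the parities of $B_j$. It follows that

$$X_1:=\frac U{\mu_1}\langle\xi_2\psi_1,f\rangle+\Pi=Uu_1+p+O(g),$$

$$X_2:=\frac5{2\mu_2}\langle\xi_2\psi_2,f\rangle-\Pi=\tfrac32\theta-\rho+O(g).$$

The value $X_j(0)$ depends only on $f_e(0)$. The value $J_j(0)$ vanishes when $f_o(0)$ is a multiple of $\xi_2$.

**Lemma 4.** *For $(X,J)=(X_j,J_j)$ there is a constant $\sigma>0$ such that*

$$|J(0)-\sigma(ik)^{1/2}X(0)|\lesssim|k|^{1/2}G,\qquad \|X\|\lesssim|k|^{-1/4}|X(0)|+G.$$

*Proof.* Again Lemma 1 covers $|k|\ge1$. For $|k|\le1$, equation (3) gives

$$\begin{aligned}X_1'&=-\tfrac U{\mu_1}J_1-2ikUu_2+kO(g),& J_1'&=-ikX_1+kO(g),\\ X_2'&=-\tfrac5{2\mu_2}J_2+ikUu_2+kO(g),& J_2'&=-ikUX_2+kO(g),\end{aligned}$$

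and also $u_2'=kO(f)$. Add a suitable constant multiple of $ku_2$ to $J$, and call the result $\widetilde J$. Both systems then take the form

$$X'=-\alpha\widetilde J+e_1,\qquad \widetilde J'=-ik\alpha_1X+e_2,$$

with constants $\alpha,\alpha_1>0$ and $\|e_1\|+\|e_2\|\lesssim|k|G$.

Let $\lambda=(i\alpha\alpha_1k)^{1/2}$ and $Z=\widetilde J-\lambda X/\alpha$. Then
$$Z'=\lambda Z+e_2-\lambda e_1/\alpha,\qquad X'=-\lambda X-\alpha Z+e_1.$$
Since $\operatorname{Re}\lambda\asymp|k|^{1/2}$, the estimates (4) give
$$|Z(0)|\lesssim|k|^{3/4}G,\qquad \|Z\|\lesssim|k|^{1/2}G,\qquad \|X-X(0)e^{-\lambda y}\|\lesssim G.$$
Lemma 1 gives $|\widetilde J(0)-J(0)|\lesssim|k|^{1/2}G$, which completes the proof. ∎

## 4. Calculation of lift

Let $h=(h_++h_-)/2$ be the mean line. Put $w=Uh'$ and $t=U(h_+'-h_-')/2$, extended by zero outside $\Gamma$. Note that $\int t=0$.

Under the reflection $(y,\xi_2)\mapsto(-y,-\xi_2)$, a solution splits into an odd *camber part* and an even *thickness part*. At $y=0+$ they satisfy

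$$\begin{aligned}\text{camber:}\quad&f_o=w\xi_2\ \text{ on }\Gamma,\qquad f_e=0\ \text{ off }\Gamma;\\ \text{thickness:}\quad&f_o=t\xi_2\ \text{ on }\mathbb R.\end{aligned}\tag{7}$$

If $\Pi^c$ and $\Pi^t$ are their pressures there, then $p_\pm=\Pi^t\pm\Pi^c$ and

$$\mathcal L=-2\int_\Gamma\Pi^c,\qquad U\mathcal D=2\int_\Gamma(w\Pi^c+t\Pi^t).\tag{8}$$

We construct each part so that its Fourier transform $\hat f(k,y)$ in $x$ is a wave with parameter $\varepsilon k$, evaluated at $y/\varepsilon$. We write $G(k)^2$ for the entropy production of that wave. On returning to the variable $y$, the $L^2$ norms of Chapter 3 acquire a factor $\varepsilon^{1/2}$.

### 4.1 The molecules determine the flow

**Theorem 1.** *For every $U>0$ and $\varepsilon>0$ there is exactly one solution. It has $p_\pm\in L^2(\Gamma)$ and*

$$U\mathcal D=\varepsilon^{-1}\iint\langle Lf,f\rangle\,dx\,dy.$$

*Proof.* Appendix B solves the problem on the whole $y$ axis with a prescribed jump $2a\in E$ at $y=0$. If $a$ is even in $\xi_2$, this gives a wave with $f_e(0)=a$. If $a$ is odd, it gives a wave with $f_o(0)=a$.

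For even $a$, define $Y(k)a=\operatorname{sgn}(\xi_2)f_o(0)$. Lemmas 1 and 3 give

$$\|Y(k)\|\lesssim1,\qquad \operatorname{Re}(a,Y(k)a)_E=G^2\gtrsim m(k)\|a\|_E^2.$$

The camber problem asks for an even $a\in L^2(\Gamma;E)$, extended by zero, such that

$$Y(-i\varepsilon\partial_x)\,a=w|\xi_2|\quad\text{on }\Gamma.\tag{9}$$

Because $\|\hat a(k)\|_E^2\le\|a\|^2/\pi$, the frequencies $|k|\le1$ carry at most the fraction $2/\pi$ of $\|a\|^2$. The operator in (9) is therefore bounded and coercive, with constant $c\min(1,\varepsilon)$. The Lax–Milgram theorem gives a unique $a$.

The thickness part is obtained directly from the jump $2t\xi_2$. By Lemma 1 it satisfies $G+\|\hat f(k,0)\|_E\lesssim|\hat t|/m(\varepsilon k)$.

Fix $\varepsilon$. For both parts, $G+\|\hat f(k,0)\|_E$ is bounded and square integrable in $k$; for the thickness part this uses $\hat t(0)=0$. By (5), the two-dimensional transform of each half of $f$ is square integrable on $|\kappa|>1$. Its integral in $q$ over $|\kappa|<1$ is $O(|k|^{-1/2})$, so it is integrable there. Hence $f\in L^2+C_0$.

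For uniqueness, consider a solution with zero data. Its jump $2a$ is even and lies in $L^2(\Gamma;E)$. Subtract the field just constructed from the same jump. The difference solves (1) in the whole plane. By Appendix B its Fourier transform is supported at the origin, so it is a polynomial in $(x,y)$. Being in $L^2+C_0$, it vanishes. Thus $a$ solves (9) with $w=0$, and $a=0$.

The drag formula follows by integrating the identity of Lemma 1 in $k$ on each side of the wing. The boundary terms off $\Gamma$ cancel. ∎

By uniqueness, $f$ is real and even in $\xi_3$, so $u_3=0$. For the flat plate $h_\pm=-x$ we have $\mathcal L=\mathcal D$. Its lift is therefore positive at every speed and every Knudsen number.

### 4.2 Without collisions

**Theorem 2.** *As $\varepsilon\to\infty$, $p_\pm\to\pm\sqrt{8/\pi}\,Uh_\pm'$ in $L^2(\Gamma)$. Consequently*

$$\mathcal L\to2\sqrt{8/\pi}\,U\,[h(-1)-h(1)].$$

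*Proof.* Appendix B shows that $Y(k)\to I$ as $|k|\to\infty$. Since (9) is uniformly coercive for $\varepsilon\ge1$, we get $a\to w|\xi_2|$. Likewise the even trace of the thickness part tends to $t|\xi_2|$, by dominated convergence with the bound $|\hat t|/m(k)$. Finally $\langle\xi_2^2,|\xi_2|\rangle=\sqrt{8/\pi}$. ∎

This is the linearized free-molecular law (compare [7]). In this limit curvature contributes nothing to the lift.

### 4.3 With collisions: subsonic flight

Write $x=\cos\vartheta$ and $h'=\sum_{j\ge0}b_j\cos j\vartheta$, and let $\ell=\log(1/\varepsilon)$.

**Theorem 3.** *Let $0<\mathrm{Ma}<1$. As $\varepsilon\to0$,*

$$p_\pm\to\pm\Pi_K-\frac U\beta Ht\quad\text{on }\Gamma,\tag{10}$$

$$\mathcal L\to-\frac{2U^2}\beta\int_{-1}^1h'(x)\sqrt{\frac{1+x}{1-x}}\,dx,\qquad \mathcal D\to\frac{2\pi U^2}\beta\,b_0^2,\tag{11}$$

*where*

- $Ht(x)=\dfrac1\pi\,\mathrm{p.v.}\!\displaystyle\int\frac{t(s)}{x-s}\,ds$ *is the Hilbert transform, with symbol* $-i\operatorname{sgn}k$, *and*
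- $\Pi_K=\dfrac{U^2}\beta\Big(b_0\sqrt{\dfrac{1-x}{1+x}}+\displaystyle\sum_{j\ge1}b_j\sin j\vartheta\Big)$ *is Glauert's load, which vanishes at the trailing edge* $x=1$.

*All three errors are $O(\varepsilon^{1/4}\ell^{1/2})$. The pressure error is extended by zero and measured in $H^{-1/2}(\mathbb R)$.*

*Proof.* We use the classical identities [17], valid on $\Gamma$ for functions extended by zero:

$$H\frac1{\sqrt{1-x^2}}=0,\qquad H\sqrt{\frac{1-x}{1+x}}=1,\qquad H\sin j\vartheta=\cos j\vartheta\quad(j\ge1).$$

They give $(\beta/U)H\Pi_K=w$ on $\Gamma$. Integrating the series gives

$$\Lambda_K:=\int\Pi_K=\frac U\beta\int w\sqrt{\frac{1+x}{1-x}},\qquad \int w\Pi_K=\frac{\pi U^3}\beta b_0^2.\tag{12}$$

**Thickness.** Here $W(x,0)=t$. Lemma 2(a) gives
$$|\hat\Pi^t-i(U/\beta)\operatorname{sgn}(k)\,\hat t|\lesssim m(\varepsilon k)^{1/2}G.$$
Inserting this in $G^2=\operatorname{Re}(\bar{\hat t}\,\hat\Pi^t)$ yields $G\lesssim m(\varepsilon k)^{1/2}|\hat t|$. Since $|\hat t|\lesssim(1+|k|)^{-1}$, we obtain $\Pi^t=-(U/\beta)Ht+O(\varepsilon^{1/2})$ in $L^2$ and $\int t\Pi^t=O(\varepsilon\ell)$.

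From now on $f$ is the camber part and $\varepsilon$ is small. Put

$$\Lambda=\int\Pi^c,\qquad \gamma=\frac{\Lambda-\Lambda_K}\pi,\qquad \Sigma=\int G^2\,dk=\int w\Pi^c.$$

Then $\|g\|_{L^2(y>0)}^2\lesssim\varepsilon\Sigma$. The number $\gamma$ measures the departure from the Kutta circulation.

**Step 1: the conservation laws determine everything except $\gamma$.** Write

$$\Pi^c=\Pi_K+\frac\gamma{\sqrt{1-x^2}}+R.\tag{13}$$

The remainder $R\in L^{3/2}(\Gamma)$ has mean zero. By Lemma 2(a), $HR=r$ on $\Gamma$ for some $r\in L^2(\mathbb R)$ with $|\hat r|^2\lesssim\varepsilon|k|G^2$.

Let $\eta$ be a test function on $\mathbb R$ with $\eta|_\Gamma=\sum\eta_j\cos j\vartheta$. Put $\psi=\sum_{j\ge1}\eta_j\sin j\vartheta$ on $\Gamma$, and $\psi=0$ elsewhere. Then
$$\int R\eta=\int R\,H\psi=-\int r\psi,\qquad \int|k||\hat\psi|^2=\int\psi\,(H\psi)'=\frac\pi2\sum j|\eta_j|^2.$$
By the Joukowski map, $\pi\sum j|\eta_j|^2$ is the least Dirichlet energy of an extension of $\eta|_\Gamma$ to the plane. It is therefore $\lesssim\|\eta\|_{H^{1/2}}^2$. Hence

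$$\|R\|_{H^{-1/2}}\lesssim(\varepsilon\Sigma)^{1/2}.\tag{14}$$

Pairing (13) with $w\in C^1[-1,1]$ gives $\Sigma\lesssim1+|\gamma|+(\varepsilon\Sigma)^{1/2}$. Thus

$$\Sigma+\|\Pi^c\|_{H^{-1/2}}\lesssim1+|\gamma|.\tag{15}$$

**Step 2: the boundary layers are weak.** Take either pair $(X,J)$ of Lemma 4, and put $X^0=X(\cdot,0)$. By (7), $X^0$ vanishes off $\Gamma$, while $J(\cdot,0)$ vanishes on $\Gamma$. Lemma 4 gives

$$\hat J(k,0)=\sigma(i\varepsilon k)^{1/2}(\hat X^0+\hat r_1),\qquad \|r_1\|_{L^2}^2\lesssim\Sigma.$$

For smooth functions vanishing at large positive $x$, define

$$\mathcal I\eta(x)=\pi^{-1/2}\int_x^\infty\frac{\eta(s)}{\sqrt{s-x}}\,ds,\qquad A=-\partial_x\mathcal I.$$

Then $A\mathcal I\eta=\eta$, and $A$ has symbol $(-ik)^{1/2}$. The value of $A\psi$ at $x$ depends only on $\psi$ to the right of $x$. Since $J(\cdot,0)$ vanishes on $\Gamma$,

$$\int(X^0+r_1)A\psi=0\qquad\text{for all }\psi\in C_c^\infty(\Gamma).\tag{16}$$

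Fix $\eta\in C_c^\infty(\Gamma)$ with $\|\eta\|_{H^{1/4}}=1$. Then $\mathcal I\eta$ is bounded in $H^{3/4}(-3,3)$, and hence in $L^\infty(-3,3)$.

Choose a cutoff $\zeta$ that rises from 0 to 1 on $[-1+\varepsilon/2,-1+\varepsilon]$, equals 1 up to $x=1$, and vanishes beyond $x=2$. We can arrange $\|\zeta\|_{H^{1/2}}^2\lesssim\ell$. Take $\psi=\zeta\,\mathcal I\eta$. The product estimate in $H^{1/2}\cap L^\infty$ gives $\|A\psi\|_{L^2}\lesssim\ell^{1/2}$.

On $\Gamma$, the function $\eta-A\psi=A((1-\zeta)\mathcal I\eta)$ vanishes for $x>-1+\varepsilon$. In computing it on $\Gamma$, we may replace $1-\zeta$ by a bump of width $O(\varepsilon)$. Such a bump is bounded in $H^{1/2}\cap L^\infty$, so $\|\eta-A\psi\|_{L^2(\Gamma)}\lesssim1$.

By the support of $X^0$ and Lemma 1,

$$\int_{-1}^{-1+\varepsilon}|X^0|^2\le\|X^0-X^0(\cdot-\varepsilon)\|_{L^2}^2\lesssim\int m(\varepsilon k)^2|\hat X^0|^2\,dk\lesssim\Sigma.$$

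Equation (16) now yields
$$\Big|\int X^0\eta\Big|=\Big|\int X^0(\eta-A\psi)-\int r_1A\psi\Big|\lesssim(\ell\Sigma)^{1/2}.$$
Multiplication by $1_\Gamma$ is bounded on $H^{1/4}$, and $C_c^\infty(\Gamma)$ is dense in its range. Therefore $\|X^0\|_{H^{-1/4}}^2\lesssim\ell\Sigma$.

Because $X^0$ is supported in $\overline\Gamma$, this norm also controls $\sup_{|k|\le1}|\hat X^0|$. The second estimate of Lemma 4 then gives

$$\|X\|_{L^2(y>0)}^2\lesssim\varepsilon^{1/2}\int|k|^{-1/2}|\hat X^0|^2\,dk+\varepsilon\Sigma\lesssim\varepsilon^{1/2}\ell\,\Sigma.\tag{17}$$

**Step 3: the entropy flux.** Define the potential flow carrying the same load by
$$\Pi_*=e^{-\beta y|\partial_x|}\Pi^c,\qquad W_*=(\beta/U)H\Pi_*.$$
By Lemma 2(a), $(\Pi,W)$ differs from $(\Pi_*,W_*)$ by $O((\varepsilon\Sigma)^{1/2})$ in $L^2(y>0)$.

On the strip $S=(-2,3)\times(0,\infty)$, the $L^2$ norm of $(\Pi_*,W_*)$ is at most a constant times

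$$\int_{|k|<1}|k|^{-1/2}|\hat\Pi^c|\,dk+\|\Pi^c\|_{H^{-1/2}}\lesssim1+|\gamma|.$$

The quantities $\Pi,W,X_1,X_2$ determine $Pf$ up to $O(g)$. With (15) and (17), this shows $\|f\|_{L^2(S;V)}\lesssim1+|\gamma|$.

Gaussian integration gives
$$\langle v_1Pf,Pf\rangle=U(\rho^2+|u|^2+\tfrac32\theta^2)+2pu_1.$$
Completing squares, we find

$$\langle v_1f,f\rangle=UW^2-\frac{\beta^2}U\Pi^2+\frac{X_1^2}U+\frac{2U}5X_2^2+O(\|f\|_V\|g\|_V).\tag{18}$$

**Step 4: the H-theorem fixes $\gamma$.** Let $\chi(x)$ equal $1+x$ on $[-1,1]$, equal $4-2x$ on $[1,2]$, and vanish elsewhere. This weight is nonnegative and vanishes at the leading edge. Multiply (1) by $\chi f$ and integrate over $y>0$, using (7):

$$0\le\frac1\varepsilon\iint\chi\langle Lf,f\rangle=\int_\Gamma(1+x)w\Pi^c+\frac12\iint\chi'\langle v_1f,f\rangle.\tag{19}$$

By (15), (17) and (18), we may replace $\langle v_1f,f\rangle$ here by $UW_*^2-\beta^2\Pi_*^2/U$. The error is $O(\varepsilon^{1/2}\ell(1+\gamma^2))$. The potential flow satisfies

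$$\partial_y(W_*\Pi_*)+\tfrac12\partial_x(UW_*^2-\beta^2\Pi_*^2/U)=0.$$

Up to that error, the last term of (19) is thus $-(\beta/U)\int(1+x)\Pi^cH\Pi^c$.

The operator $H$ is antisymmetric, and $H(x\phi)=xH\phi-\frac1\pi\int\phi$. These two facts give

$$\int(1+x)\,\phi\,H\phi=\frac1{2\pi}\Big(\int\phi\Big)^2.\tag{20}$$

This holds for $\phi=\Pi^c\in L^2$. It also holds for $\phi=\Pi_K\in L^{3/2}$, because $(1+x)\Pi_K$ is bounded.

The last term of (19) is therefore $-\beta\Lambda^2/(2\pi U)$, up to the stated error. By (12), (13), (14) and (20), the first term is

$$\frac\beta{2\pi U}\Lambda_K^2+\frac\beta U\gamma\Lambda_K+O((\varepsilon\Sigma)^{1/2}).$$

Since $\Lambda=\Lambda_K+\pi\gamma$, everything cancels except a square:

$$\boxed{\;0\le\frac1\varepsilon\iint_{y>0}\chi\langle Lf,f\rangle=-\frac{\pi\beta}{2U}\,\gamma^2+O\big(\varepsilon^{1/2}\ell\,(1+\gamma^2)\big).\;}\tag{21}$$

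For small $\varepsilon$ this forces $|\gamma|\lesssim\varepsilon^{1/4}\ell^{1/2}$. Equations (13)–(15) now give (10), and (8) and (12) give (11). ∎

The drag in (11) survives although the viscosity tends to zero. It equals the leading-edge suction that potential theory uses to cancel the drag. By (21), none of the corresponding entropy is produced along the wing or at the trailing edge.

### 4.4 The flat-bottomed wing

Take $h_-=0$ and $h_+\ge0$, with $h_+(\pm1)=0$ and $h_+\not\equiv0$. By Theorem 2, $\mathcal L\to0$ as $\varepsilon\to\infty$. For subsonic flow and small $\varepsilon$, integrating (11) by parts gives

$$\boxed{\;\mathcal L=\frac{U^2}{\sqrt{1-\mathrm{Ma}^2}}\int_{-1}^1\frac{h_+(x)\,dx}{(1-x)^{3/2}(1+x)^{1/2}}+O(\varepsilon^{1/4}\ell^{1/2}).\;}\tag{22}$$

The integral is positive. This replaces the direct lift formula of [1].

For the arc $h_+=1-x^2$, the limiting pressures are

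$$p_\pm=\frac{U^2}\beta\Big[\mp\sqrt{1-x^2}-\frac2\pi+\frac x\pi\log\frac{1+x}{1-x}\Big].$$

The lift is $\pi U^2/\beta$. Suction on the top supplies the fraction $\frac12+2/\pi^2\approx0.70$ of it.

### 4.5 Sonic and supersonic flight

**Theorem 4.** *Let $\varepsilon\to0$.*

*(a) If $\mathrm{Ma}>1$, then $p_\pm\to\pm U^2h_\pm'/\beta$ weakly in $L^2(\Gamma)$, and*

$$\mathcal L=\frac{2U^2}\beta[h(-1)-h(1)]+O((\varepsilon\ell)^{1/2}).$$

*(b) If $\mathrm{Ma}=1$, the flat plate $h_\pm=-x$ has $\mathcal L\asymp\varepsilon^{-1/2}$.*

*Proof.* (a) For the camber part, Lemma 2(b) gives $\|\Pi^c\|_{L^2}^2\lesssim\Sigma=\int w\Pi^c$. So $\Sigma$ and $\|\Pi^c\|_{L^2}$ are bounded. For $\eta\in L^2(\Gamma)$, the same lemma gives

$$\Big|\int\eta\Big(w-\frac\beta U\Pi^c\Big)\Big|^2\lesssim\int m(\varepsilon k)|\hat\eta|^2\,dk\to0.$$

For $\eta=1_\Gamma$ the right side is $O(\varepsilon\ell)$.

For the thickness part, Lemmas 1 and 2(b) give $G\lesssim|\hat t|$. Hence $|\hat t-(\beta/U)\hat\Pi^t|\lesssim m(\varepsilon k)^{1/2}|\hat t|$, which tends to zero in $L^2$.

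(b) Here $w=-U$ on $\Gamma$ and $\Sigma=U\mathcal L/2$. Lemma 2(c) gives

$$\Sigma\lesssim\Sigma^{1/2}\Big(\int m(\varepsilon k)^{-1/2}|\hat w|^2\,dk\Big)^{1/2}\lesssim\Sigma^{1/2}\varepsilon^{-1/4}.$$

Conversely, fix $\eta\in C_c^\infty(\Gamma)$ with $\int\eta=1$. Then $U=|\int\eta\,W(\cdot,0)|\lesssim\varepsilon^{1/4}\Sigma^{1/2}$. ∎

## Summary

One kinetic problem, with no edge condition, determines the force on a thin wing at every Knudsen number. Its limits are the free-molecular law, Glauert's subsonic law with the Kutta condition, and Ackeret's supersonic law.

This confirms, within the model, Crummer's claim that collisions between molecules cause the lift of a curved wing at zero incidence. It also corrects three parts of his account:

- A perfectly smooth wing does lift at zero incidence.
- A flat underside does not remain at ambient pressure.
- Depletion supplies only part of the pressure drop. By (17), $\rho-\frac35p\to0$ in $L^2$ for the camber flow, and cooling supplies the other two fifths.

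## Conclusion

In the linearized Boltzmann theory, the Kutta condition is a consequence of the second law of thermodynamics.

The results concern a monatomic gas, mirror reflection and a wing of infinite span. The limit of small slope is taken before the limit of small mean free path. I have not proved that the nonlinear Boltzmann equation is approximated by (1)–(2), and the theory does not describe rough walls, stall or noses rounded on a scale larger than the mean free path. The rate in Theorem 3 is not claimed to be sharp.

## Appendices

### A. Kinetic theory recap

We use these standard facts about hard spheres [18, Chapter 7]:

- $L=\nu-K$ is self-adjoint on $L^2(M\,d\xi)$, where $\nu(\xi)\asymp1+|\xi|$ and $K$ is compact.
- $L$ is real and commutes with rotations and reflections of $\xi$.
- Its kernel is $N=\operatorname{span}\{1,\xi_1,\xi_2,\xi_3,|\xi|^2\}$.
- $\langle Lf,f\rangle\asymp\|(I-P)f\|_V^2$.

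In particular, $L$ and multiplication by $v_i$ are bounded from $V$ to $V'$. Also, $L^{-1}$ maps elements of $V'$ orthogonal to $N$ into elements of $V$ orthogonal to $N$.

Suppose $z\in L^2(V)$ and $v\cdot\nabla z\in L^2(V')$ on a half plane. Integration along molecular paths gives a trace satisfying
$$\|z(\cdot,0)\|_{L^2(E)}^2\lesssim\|z\|_{L^2(V)}\|v\cdot\nabla z\|_{L^2(V')},$$
and Green's formula follows by approximation. The same holds on a half line. Applying this with a cutoff, every solution has traces in $L^2_{\rm loc}(\mathbb R;E)$. In the whole plane it satisfies (1) with right side $\xi_2\varphi\,\delta(y)$, where the jump $\varphi$ lies in $L^2(\Gamma;E)$.

### B. The field of a prescribed jump

For $\kappa=(k,q,0)\neq0$, let $T(\kappa)=iv\cdot\kappa+L:V\to V'$. This is a compact perturbation of the isomorphism $\nu+iv\cdot\kappa$. If $Tz=0$, taking real parts gives $z\in N$. Then $(v\cdot\kappa)z=0$, so $z=0$. Hence $T$ is invertible, and its inverse is smooth in $\kappa\ne0$.

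As $|\kappa|\to\infty$, $(\nu+iv\cdot\kappa)^{-1}\to0$ strongly, by dominated convergence along sequences with convergent directions. Since $K$ is compact, $(\nu+iv\cdot\kappa)^{-1}K\to0$ in norm on $V$. The same is then true of $T^{-1}K$.

Given $\varphi\in E$ and $k\ne0$, put

$$f^0=\operatorname{sgn}(\xi_2)\,\varphi\,e^{-(\nu+ikv_1)y/\xi_2}\,1_{\{y\xi_2>0\}},\qquad \tilde f^1=T^{-1}K\tilde f^0,$$

where the tilde denotes the Fourier transform in $y$. Direct integration gives $\|f^0\|_{L^2(V)}\lesssim\|\varphi\|_E$. The sum $f=f^0+f^1$ is the unique solution in $L^2(\mathbb R;V)$ of

$$\xi_2f'+ikv_1f+Lf=\xi_2\varphi\,\delta(y).$$

It depends continuously on $k\neq0$. By uniqueness, it is odd under $(y,\xi_2)\mapsto(-y,-\xi_2)$ when $\varphi$ is even, and even when $\varphi$ is odd.

Multiplying the equation for $f^1$ by $\operatorname{sgn}(\xi_2)\overline{f^1}$ gives
$$\|f^1(0)\|_E^2\lesssim\|f^1\|(\|f^0\|+\|f^1\|).$$
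As $|k|\to\infty$, $f^1\to0$, so $f(0+)\to\varphi\,1_{\{\xi_2>0\}}$ in $E$. In particular $Y(k)\to I$.

## References

1. C. A. Crummer, *Aerodynamics at the Particle Level*, arXiv:nlin/0507032.
2. H. Glauert, *The Elements of Aerofoil and Airscrew Theory*, Cambridge, 1926; Proc. R. Soc. A 118 (1928), 113–119.
3. J. Ackeret, Z. Flugtech. Motorluftschiffahrt 16 (1925), 72–74.
4. S. F. Shen and P. Crimi, The theory for an oscillating thin airfoil as derived from the Oseen equations, J. Fluid Mech. 23 (1965), 585–609.
5. J. E. Yates, *A Unified Viscous Theory of Lift and Drag of 2-D Thin Airfoils and 3-D Thin Wings*, NASA CR-4414, 1991.
6. C. Gonzalez and H. E. Taha, A variational theory of lift, J. Fluid Mech. 941 (2022), A58.
7. J. R. Stalder and V. J. Zurick, *Theoretical Aerodynamic Characteristics of Bodies in a Free-Molecule-Flow Field*, NACA TN 2423, 1951.
8. K. Aoki, K. Kanba and S. Takata, Numerical analysis of a supersonic rarefied gas flow past a flat plate at an angle of attack, RIMS Kôkyûroku 974.
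9. R. Shapiro and A. Manela, Thin-airfoil aerodynamics in a rarefied gas wind tunnel, Phys. Fluids 36 (2024), 057107.
10. C. Cercignani, *The Boltzmann Equation and Its Applications*, Springer, 1988.
11. S. Ukai and K. Asano, Steady solutions of the Boltzmann equation for a gas flow past an obstacle, I, Arch. Rational Mech. Anal. 84 (1983), 249–291.
12. R. Esposito, Y. Guo and R. Marra, Hydrodynamic limit of a kinetic gas flow past an obstacle, arXiv:1702.05656.
13. H. Dong, J. Ni and Z. Zhang, Macroscopic Lorentz estimates with application to the Navier–Stokes limit of 3D exterior kinetic gas flows, arXiv:2612.44791.
14. H. Chen and C. Kim, Gas dynamics from the Boltzmann equation, arXiv:2612.37304.
15. C. Bardos, R. E. Caflisch and B. Nicolaenko, The Milne and Kramers problems for the Boltzmann equation of a hard sphere gas, Comm. Pure Appl. Math. 39 (1986), 323–352.
16. Y. Guo, The Boltzmann equation in the whole space, Indiana Univ. Math. J. 53 (2004), 1081–1094.
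17. F. G. Tricomi, *Integral Equations*, Interscience, 1957, Chapter 4.
18. C. Cercignani, R. Illner and M. Pulvirenti, *The Mathematical Theory of Dilute Gases*, Springer, 1994.
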